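\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ff}{\mathrm{f}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle_{\rho}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{hs}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Hydrodynamic limit for a disordered quantum harmonic chain without localization estimates}
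\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Hannani's hydrodynamic limit for the unpinned chain of quantum harmonic oscillators with random masses. Starting from a locally Gibbs state, the averaged elongation, momentum and energy converge almost surely, in the hyperbolic scaling, to the solution of the Euler equations. Earlier proofs freeze the thermal energy by quantitative Anderson localization. We replace this input by an elementary second moment identity, which shows that covariant conserved quantities are orthogonal to the energy current. The masses need not have a density, and the initial profiles need only be continuous.
\end{abstract}

\section{Introduction}

A hydrodynamic limit derives closed equations for the macroscopic profiles of conserved quantities from a microscopic dynamics. For Hamiltonian systems the equations are usually closed by an ergodicity property, which is enforced by adding noise \cite{OVY}. Bernardin, Huveneers and Olla \cite{BHO} found a deterministic example that works differently: the classical harmonic chain
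\[
H_n=\frac12\sum_{x=1}^n\Big(\frac{p_x^2}{m_x}+(q_{x+1}-q_x)^2\Big)
\]
with i.i.d.\ masses $m_x$. Hannani \cite{H} proved the corresponding theorem for the quantum chain. Hannani and Huveneers \cite{HH}, building on both results, then controlled the fluctuations around the limit.

In these works the energy is split into a mechanical part, carried by the averages of the momenta and elongations, and a thermal part, carried by their variances. The averages follow a wave equation. The main difficulty is to show that the thermal part does not move. This is done by proving that all but $o(n)$ eigenmodes of the chain are localized on intervals of length $O(n^{\eta})$, with $\eta$ small; see \cite[Lemma 3]{BHO}, quoted as \cite[Lemma 6.2]{H}. That statement rests on the theory of Anderson localization \cite{KS} and on estimates for products of random matrices at low frequency \cite{V,AH}.

Here we prove the main theorem of \cite{H} without any information on these eigenmodes. The equations of motion have the form $\dot u=Au$, with $A$ antisymmetric and tridiagonal, and quadratic conserved quantities correspond to symmetric matrices $K$ commuting with $A$. Suppose that $K$ is translation covariant and has square summable rows. Then $AK=KA$ is a recursion in the distance from the diagonal. Along it, a certain difference of two entries of $K$ is, up to sign, a martingale. This martingale tends to zero in $L^2$, so it vanishes, and this forces $K$ to be orthogonal to the energy current (Lemma \ref{key}). By duality the current is a time derivative up to a small error, and so it transports nothing in times of order $n$.

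The other two parts of the proof also become short. The wave equation follows from one energy estimate in the mass coordinate, without H\"older bounds or compactness. The initial thermal energy is handled by the theorems of Weierstrass and Birkhoff, without estimating correlations. Beyond these two theorems we use only basic Hilbert space theory and textbook facts on the quantum oscillator.

Several ideas are borrowed. The splitting of the energy is from \cite{BHO}. The covariance formula of Lemma \ref{gibbs}, and the idea of making it local by polynomial approximation, are from \cite{H}; we include proofs. The mass coordinate is the usual corrector of one-dimensional homogenization, as in the corrected empirical measure of \cite{GJ}, which \cite{BHO} mentions as a possible approach. The link between ballistic transport and the projection of the current on conserved quantities goes back to Mazur and Suzuki \cite{M,Su}; see also \cite{D}. Writing a current as a time derivative plus a small error is in the spirit of Varadhan's non-gradient method \cite{Va}. For a pinned disordered chain, Bernardin and Huveneers \cite{BH} obtained such a representation, with no error, from localization. Finally, that one-dimensional disorder suppresses ballistic motion is well known from spectral theory \cite{K,Si}, and \cite{LWZ} gives quantitative bounds for operators of the present type. Our contribution is the direct proof of Lemma \ref{key}, which we have not seen elsewhere, and the reduction of the hydrodynamic limit to it.

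\begin{remark}
Localization gives more than the hydrodynamic limit: it freezes the thermal energy on longer time scales as well \cite[Remark 1.1]{H}. We make no claim about those scales.
\end{remark}

\section{Model and Main Result}

The following notation is used throughout.
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ is the operator norm, and $K^\top$ is the transpose of $K$.
\item If $K$ is a matrix indexed by $\Z$, then $K_n$ is its restriction to the indices $1,\dots,2n-1$.
\item For a real square matrix of size $2n-1$ we put $\hs{K}=(\frac1n\Tr KK^\top)^{1/2}$. Then $\hs{K}\le\sqrt2\|K\|$, and both $\hs{KL}$ and $\hs{LK}$ are at most $\|L\|\hs{K}$.
\end{itemize}

The masses $m=(m_x)_{x\in\Z}$ are i.i.d. Their law $\mu$ is supported in $[m_{\min},m_{\max}]\subset(0,\infty)$ and is not a point mass. We write $\E$ for the expectation, $\bar m=\E m_1$, and $(\sigma m)_x=m_{x+1}$ for the shift, which is ergodic.

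The chain of $n\ge2$ particles is described on $L^2(\R^{n-1},d\xi)$. The elongation $r_x$, for $1\le x\le n-1$, is multiplication by $\xi_x$. The momentum is $p_x=-\ii(\partial_{\xi_{x-1}}-\partial_{\xi_x})$, for $1\le x\le n$. The boundary conventions are $r_0=r_n=0$ and $\partial_{\xi_0}=\partial_{\xi_n}=0$. Thus
\begin{equation}\label{ccr}
[r_x,r_y]=[p_x,p_y]=0,\qquad [r_x,p_y]=\ii(\delta_{x+1,y}-\delta_{x,y})\quad(1\le x<n),\qquad \sum_{x=1}^np_x=0.
\end{equation}
The Hamiltonian is $H_n=\sum_{x=1}^ne_x$, with $e_x=\frac12(p_x^2/m_x+r_x^2)$. Observables evolve by $a(t)=e^{\ii tH_n}ae^{-\ii tH_n}$, which gives
\begin{equation}\label{motion}
\dot p_x=r_x-r_{x-1}\quad(1\le x\le n),\qquad \dot r_x=\frac{p_{x+1}}{m_{x+1}}-\frac{p_x}{m_x}\quad(1\le x<n).
\end{equation}

Let $\beta,\bar p,\bar r\in C^0([0,1])$ satisfy
\[
0<\beta_{\min}\le\beta\le\beta_{\max},\qquad \bar r(0)=\bar r(1)=0,\qquad \int_0^1\bar p(y)\,dy=0 .
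\]
With $\beta_x=\beta(\frac xn)$, the initial state is the locally Gibbs state
\begin{equation}\label{state}
\rho=\frac1{Z_n}\exp\Big(-\frac12\sum_{x=1}^n\beta_x\Big[\frac1{m_x}\Big(p_x-\frac{m_x}{\bar m}\bar p(\tfrac xn)\Big)^2+\big(r_x-\bar r(\tfrac xn)\big)^2\Big]\Big),\qquad \Tr\rho=1,
\end{equation}
and $\av{a}=\Tr(\rho a)$. The thermal energy at the site $x$ and its initial macroscopic profile are
\begin{gather}
\tilde e_x(t)=\frac{\big(p_x(t)-\av{p_x(t)}\big)^2}{2m_x}+\frac{\big(r_x(t)-\av{r_x(t)}\big)^2}{2},\notag\\
\ff^\mu_\beta(y)=\lim_{n\to\infty}\E\av{\tilde e_{\lfloor ny\rfloor}(0)},\qquad 0<y<1.\label{fdef}
\end{gather}
The existence of this limit is part of the theorem.

The macroscopic equations on $[0,1]$ are
\begin{equation}\label{euler}
\begin{gathered}
\partial_t\rr=\frac1{\bar m}\partial_y\pp,\qquad \partial_t\pp=\partial_y\rr,\qquad \partial_t\ee=\frac1{\bar m}\partial_y(\rr\pp),\qquad \rr(0,t)=\rr(1,t)=0,\\
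\rr(\cdot,0)=\bar r,\qquad \pp(\cdot,0)=\bar p,\qquad \ee(\cdot,0)=\frac{\bar p^2}{2\bar m}+\frac{\bar r^2}2+\ff^\mu_\beta .
\end{gathered}
\end{equation}
They are solved by characteristics. Extend $\bar r$ to an odd and $\bar p$ to an even $2$-periodic function on $\R$; both extensions are continuous. With $c=\bar m^{-1/2}$, the solution is
\begin{equation}\label{solution}
(\rr\pm c\,\pp)(y,t)=(\bar r\pm c\,\bar p)(y\pm ct),\qquad \ee=\frac{\pp^2}{2\bar m}+\frac{\rr^2}2+\ff^\mu_\beta .
\end{equation}
In general this is a weak solution. It is the classical solution whenever one exists.

\begin{theorem}\label{main}
The limit \eqref{fdef} exists and equals $\ff^\mu(\beta(y))$, where $\ff^\mu$ is a continuous function on $(0,\infty)$ that depends only on $\mu$. Let $f\in C^0([0,1])$ and $T>0$. Then almost surely, uniformly in $t\in[0,T]$, as $n\to\infty$,
\begin{align}
\frac1n\sum_{x=1}^nf(\tfrac xn)\av{r_x(nt)}&\to\int_0^1f(y)\,\rr(y,t)\,dy,\label{rconv}\\
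\frac1n\sum_{x=1}^nf(\tfrac xn)\av{p_x(nt)}&\to\int_0^1f(y)\,\pp(y,t)\,dy,\label{pconv}\\
\frac1n\sum_{x=1}^nf(\tfrac xn)\av{e_x(nt)}&\to\int_0^1f(y)\,\ee(y,t)\,dy.\label{econv}
\end{align}
\end{theorem}

This contains \cite[Theorem 2.1]{H}, where $\mu$ has a smooth density and $\bar p,\bar r$ are $C^1$.

In Section \ref{prelim} we compute the mean and covariance of $\rho$. Section \ref{wave} proves \eqref{rconv} and \eqref{pconv} and finds the limit of the mechanical energy. Section \ref{zero} treats the thermal energy at time zero. Section \ref{evolution} shows that it stays in place, and concludes.

\section{Preliminary Computations}\label{prelim}

\subsection{Matrix form of the dynamics}

We list momenta and elongations alternately in one vector $u=(u_1,\dots,u_{2n-1})$, and attach a weight $\nu_j$ to each $j\in\Z$:
\[
u_{2x-1}=\frac{p_x}{\sqrt{m_x}},\quad u_{2x}=r_x,\qquad\qquad \nu_{2x-1}=m_x,\quad \nu_{2x}=1 .
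\]
The index $j$ belongs to the site $\lceil j/2\rceil$. Let $A$ be the antisymmetric matrix on $\Z$ whose only nonzero entries are
\[
A_{j,j+1}=-A_{j+1,j}=(\nu_j\nu_{j+1})^{-1/2}.
\]
Then $\|A_n\|\le\|A\|\le2m_{\min}^{-1/2}$, and \eqref{ccr} and \eqref{motion} give
\begin{equation}\label{linear}
[u_j,u_k]=\ii A_{jk},\qquad u(nt)=U_t\,u,\qquad U_t:=e^{ntA_n}.
\end{equation}
The matrix $U_t$ is orthogonal. Let $X$ be the diagonal matrix of size $2n-1$ with $X_{jj}=\lceil j/2\rceil/n$, and put
\[
B=\beta(X),\qquad \Omega=B^{1/2}A_nB^{1/2}.
\]
We sample the macroscopic solution by the vector $w(t)\in\R^{2n-1}$ with entries
\[
w_{2x-1}(t)=\frac{\sqrt{m_x}}{\bar m}\,\pp(\tfrac xn,t),\qquad w_{2x}(t)=\rr(\tfrac xn,t).
\]

Birkhoff's theorem will be used in the following form. If $\varphi(y,m)$ is bounded, measurable, and continuous in $y\in[0,1]$ uniformly in $m$, then
\begin{equation}\label{birkhoff}
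\frac1n\sum_{x=1}^n\varphi(\tfrac xn,\sigma^{x-1}m)\to\int_0^1\E\varphi(y,\cdot)\,dy\qquad\text{almost surely.}
\end{equation}
Indeed, for a function $\mathbf 1_{(a,b]}(y)\varphi_0(m)$ the left side is a difference of two ergodic sums. Finite sums of such functions approximate $\varphi$ uniformly for $y\in(0,1]$.

\subsection{Mean and covariance of the initial state}

Let $\Gamma$ be the symmetrized covariance matrix, $\Gamma_{jk}=\frac12\av{u_ju_k+u_ku_j}-\av{u_j}\av{u_k}$. Define the continuous function $\Phi(s)=\frac{\sqrt s}2\coth\frac{\sqrt s}2$ on $[0,\infty)$, with $\Phi(0)=1$.

\begin{lemma}\label{gibbs}
Almost surely $|\av{u}-w(0)|=o(\sqrt n)$. Moreover
\begin{equation}\label{cov}
\Gamma=B^{-1/2}\big(\Phi(-\Omega^2)-\psi\psi^\top\big)B^{-1/2}
\end{equation}
for a unit vector $\psi$. Uniformly in the masses, $\max_j\psi_j^2=O(1/n)$ and $\|\Gamma\|=O(1)$.
\end{lemma}

\begin{proof}
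Put $z=B^{1/2}(u-w(0))$. Then $\rho$ is proportional to $\exp(-\frac12\sum_jz_j^2)$, and $[z_j,z_k]=\ii\Omega_{jk}$. Since $\Omega$ is tridiagonal with $\Omega_{j,j+1}\neq0$, a vector in its kernel is determined by its first entry. The kernel is therefore spanned by the unit vector
\[
\psi_{2x-1}=\lambda\sqrt{m_x/\beta_x},\qquad\psi_{2x}=0,\qquad \lambda=\Big(\sum_{x=1}^nm_x/\beta_x\Big)^{-1/2}=O(n^{-1/2}).
\]
As $\sum_xp_x=0$, the operator $\psi\cdot z$ is the scalar $z_0=-\lambda\sum_x\frac{m_x}{\bar m}\bar p(\frac xn)$. By \eqref{birkhoff} and $\int_0^1\bar p=0$, we have $z_0=o(\sqrt n)$ almost surely.

Since $\Omega$ is real and antisymmetric, $\psi$ can be completed to an orthonormal basis by real vectors $\phi_k,\chi_k$, $1\le k<n$, with $\Omega\chi_k=\gamma_k\phi_k$, $\Omega\phi_k=-\gamma_k\chi_k$ and $\gamma_k>0$. Set $Q_k=\gamma_k^{-1/2}\phi_k\cdot z$ and $P_k=\gamma_k^{-1/2}\chi_k\cdot z$. Then
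\[
[Q_k,P_l]=\ii\delta_{k,l},\qquad[Q_k,Q_l]=[P_k,P_l]=0,\qquad \sum_jz_j^2=z_0^2+\sum_k\gamma_k(Q_k^2+P_k^2).
\]
Any $n-1$ pairs of real affine combinations of the $\xi_x$ and $-\ii\partial_{\xi_x}$ with these commutation relations are unitarily equivalent to the standard pairs $(\xi_k,-\ii\partial_{\xi_k})$, by the Stone--von Neumann theorem \cite[Chapters 1 and 4]{F}. So $\rho$ is a product of thermal states of single oscillators. In such a state
\[
\av{Q_k}=\av{P_k}=\av{Q_kP_k+P_kQ_k}=0,\qquad \av{Q_k^2}=\av{P_k^2}=\tfrac12\coth\tfrac{\gamma_k}2 .
\]
It follows that $\av{z}=z_0\psi$, which gives the first claim. It also follows that the symmetrized covariance of $z$ is
\[
\sum_k\Phi(\gamma_k^2)(\phi_k\phi_k^\top+\chi_k\chi_k^\top)=\Phi(-\Omega^2)-\psi\psi^\top,
\]
which gives \eqref{cov}. The bound on $\|\Gamma\|$ holds because $0\le-\Omega^2\le4\beta_{\max}^2/m_{\min}$.
\end{proof}

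\section{The wave equation}\label{wave}

\begin{lemma}\label{mean}
Almost surely, $\sup_{t\in[0,T]}|\av{u(nt)}-w(t)|=o(\sqrt n)$.
\end{lemma}

\begin{proof}
By \eqref{linear} and Lemma \ref{gibbs}, it suffices to prove
\begin{equation}\label{consistency}
\sup_{t\in[0,T]}|U_tw(0)-w(t)|=o(\sqrt n).
\end{equation}
Convolving the extended data $\bar r,\bar p$ with an even mollifier preserves their parity and period. It changes $\rr$ and $\pp$ by an arbitrarily small $\varepsilon$ in the supremum norm, and so changes the left side of \eqref{consistency} by $O(\varepsilon\sqrt n)$. We may therefore assume that $\rr$ and $\pp$ are smooth.

Introduce the mass coordinate $y_x=(m_1+\dots+m_x)/(m_1+\dots+m_n)$, with $y_0=0$ and $y_n=1$. By the strong law of large numbers, almost surely and uniformly in $1\le x\le n$,
\[
y_x=\frac xn+o(1),\qquad n(y_x-y_{x-1})=\frac{m_x}{\bar m}+o(1).
\]
Define $v_{2x-1}(t)=w_{2x-1}(t)$ and $v_{2x}(t)=\rr(y_x,t)$, so that $\sup_t|v(t)-w(t)|=o(\sqrt n)$. Uniformly in $x$ and $t$,
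\begin{align*}
n(A_nv)_{2x-1}&=\frac n{\sqrt{m_x}}\big(\rr(y_x,t)-\rr(y_{x-1},t)\big)=\frac{\sqrt{m_x}}{\bar m}\,\partial_y\rr(\tfrac xn,t)+o(1)=\dot v_{2x-1}+o(1),\\
n(A_nv)_{2x}&=\frac n{\bar m}\big(\pp(\tfrac{x+1}n,t)-\pp(\tfrac xn,t)\big)=\frac1{\bar m}\,\partial_y\pp(y_x,t)+o(1)=\dot v_{2x}+o(1).
\end{align*}
The first line holds also for $x=1$ and $x=n$, because $\rr$ vanishes at $y_0$ and $y_n$. Hence
\[
|v(t)-U_tv(0)|=\Big|\int_0^tU_{t-s}\big(\dot v(s)-nA_nv(s)\big)\,ds\Big|=o(\sqrt n)
\]
uniformly in $t\in[0,T]$, and \eqref{consistency} follows.
\end{proof}

\begin{corollary}\label{mech}
Almost surely, uniformly in $t\in[0,T]$, the limits \eqref{rconv} and \eqref{pconv} hold, and
\begin{equation}\label{mechconv}
\frac1n\sum_{x=1}^nf(\tfrac xn)\Big(\frac{\av{p_x(nt)}^2}{2m_x}+\frac{\av{r_x(nt)}^2}2\Big)\to\int_0^1f(y)\Big(\frac{\pp(y,t)^2}{2\bar m}+\frac{\rr(y,t)^2}2\Big)dy .
\end{equation}
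\end{corollary}

\begin{proof}
We have $|w(t)|=O(\sqrt n)$. By Lemma \ref{mean} and the Cauchy--Schwarz inequality, replacing $\av{u(nt)}$ by $w(t)$ changes each of the three sums by $o(1)$. The sums then have the form \eqref{birkhoff}, with $\varphi$ equal to
\[
f\,\rr(\cdot,t),\qquad \frac{m_1}{\bar m}f\,\pp(\cdot,t),\qquad \frac f2\Big(\frac{m_1}{\bar m^2}\pp(\cdot,t)^2+\rr(\cdot,t)^2\Big).
\]
So almost surely they converge to the stated limits for all rational $t$. They are equicontinuous in $t$, so the convergence is uniform.
\end{proof}

\section{Thermal energy at time zero}\label{zero}

For $b>0$, define
\[
h(b,m)=\frac1{2b}\Big(\Phi(-b^2A^2)_{11}+\Phi(-b^2A^2)_{22}\Big),\qquad \ff^\mu(b)=\E\,h(b,\cdot),
\]
where $-A^2$ is regarded as a bounded nonnegative operator on $\ell^2(\Z)$. By the spectral theorem, for $b$ in a compact subset of $(0,\infty)$ the function $h$ is bounded, and continuous in $b$ uniformly in $m$. In particular $\ff^\mu$ is continuous.

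\begin{lemma}\label{initial}
For $0<y<1$ the limit \eqref{fdef} exists and equals $\ff^\mu(\beta(y))$. Almost surely,
\[
\frac1n\sum_{x=1}^nf(\tfrac xn)\av{\tilde e_x(0)}\to\int_0^1f(y)\,\ff^\mu(\beta(y))\,dy .
\]
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, choose a polynomial $P$, of degree $d$ say, with $|\Phi-P|\le\varepsilon$ on the interval $[0,4\beta_{\max}^2/m_{\min}]$. This interval contains the spectra of $-\Omega^2$ and of every $-\beta_x^2A^2$.

Let $d<x<n-d$ and $j\in\{2x-1,2x\}$. Since $\Omega$ is tridiagonal, $P(-\Omega^2)_{jj}$ is a fixed polynomial in the entries $\Omega_{kl}$ with $|k-j|,|l-j|\le d$. The entry $P(-\beta_x^2A^2)_{jj}$ is the same polynomial in the corresponding $\beta_xA_{kl}$. These variables are bounded, and $\Omega_{kl}=\beta_xA_{kl}+o(1)$ by the uniform continuity of $\beta$. Therefore
\[
\big|\Phi(-\Omega^2)_{jj}-\Phi(-\beta_x^2A^2)_{jj}\big|\le2\varepsilon+o(1).
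\]
Now $\av{\tilde e_x(0)}=\frac12(\Gamma_{2x-1,2x-1}+\Gamma_{2x,2x})$, so Lemma \ref{gibbs} yields
\[
\big|\av{\tilde e_x(0)}-h(\beta_x,\sigma^{x-1}m)\big|\le\frac{2\varepsilon}{\beta_{\min}}+o(1),
\]
uniformly in the masses and in $d<x<n-d$.

For the first claim, take $x=\lfloor ny\rfloor$, take expectations, and let $n\to\infty$ and then $\varepsilon\to0$. For the second, the $2d+1$ excluded sites contribute $O(d/n)$. So $\av{\tilde e_x(0)}$ may be replaced by $h(\beta_x,\sigma^{x-1}m)$ in the sum, and \eqref{birkhoff} applies with $\varphi(y,m)=f(y)h(\beta(y),m)$.
\end{proof}

\section{Evolution of the Energy}\label{evolution}

\subsection{Conserved quantities and the current}

Call a real random matrix $K=(K_{ij}(m))_{i,j\in\Z}$ \emph{covariant} if $K_{i+2,j+2}(m)=K_{ij}(\sigma m)$ for all $i,j$. Such a matrix is determined by its rows $1$ and $2$, which are arbitrary. Random variables are identified when they agree almost surely. Let $\fH$ be the Hilbert space of covariant matrices of finite norm for the inner product
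\begin{equation}\label{inner}
(K,L)=\sum_{i\in\{1,2\}}\sum_{j\in\Z}\E\,K_{ij}L_{ij}.
\end{equation}
The summand is unchanged under $(i,j)\mapsto(i+2,j+2)$. This has two consequences. First,
\begin{equation}\label{decay}
\sup_i\E\,K_{i,i+d}^2\to0\quad\text{as }d\to\infty,\qquad\text{for every }K\in\fH .
\end{equation}
Second, the sum in \eqref{inner} may equally be taken over the columns $j\in\{1,2\}$ and all $i\in\Z$. In particular transposition is an isometry of $\fH$.

The matrix $A$ is covariant. The map $K\mapsto KA$ acts on each row, and $K\mapsto AK$ on each column, by an antisymmetric operator on $\ell^2(\Z)$ of norm at most $2m_{\min}^{-1/2}$. Hence
\[
\cL K=AK-KA
\]
defines a bounded operator on $\fH$ with $\cL^*=-\cL$. Its kernel $\cC$ is stable under transposition.

The next lemma is the only place where we use that the masses are independent and not constant.

\begin{lemma}\label{key}
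If $K\in\cC$ is symmetric, then $K_{i,i+1}=0$ for every $i$.
\end{lemma}

\begin{proof}
For any $K\in\cC$, the matrix $L=KA=AK$ is again in $\cC$. It is antisymmetric if $K$ is symmetric, and symmetric if $K$ is antisymmetric. Write $\hat K(i,j)=K_{ij}/\sqrt{\nu_i\nu_j}$, and likewise for $L$. Entry by entry, the equations $L=KA$ and $L=AK$ read
\begin{align}
\hat K(i,j+1)&=\hat K(i,j-1)-\nu_j\hat L(i,j),\label{right}\\
\hat K(i-1,j)&=\hat K(i+1,j)-\nu_i\hat L(i,j).\label{left}
\end{align}

\emph{Step 1. Entries depend only on the masses between their indices.} We prove the following for all $d\ge0$, by induction:
\begin{quote}
for every $K\in\cC$ with $K^\top=(-1)^{d+1}K$ and every $i$, the variable $\hat K(i,i+d)$ is a measurable function of $(\nu_l)_{i<l<i+d}$.
\end{quote}
For $d=0$ the matrix $K$ is antisymmetric, so $\hat K(i,i)=0$. For $d=1$ it is symmetric, so $\hat L(i,i)=0$, and \eqref{right} gives
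\[
\hat K(i,i+1)=\hat K(i,i-1)=\hat K(i-1,i).
\]
Thus $\hat K(i,i+1)$ does not depend on $i$. By covariance it is invariant under $\sigma$, and by ergodicity it is a constant. For $d\ge2$, \eqref{right} gives
\[
\hat K(i,i+d)=\hat K(i,i+d-2)-\nu_{i+d-1}\,\hat L(i,i+d-1),
\]
and we apply the case $d-2$ to $K$ and the case $d-1$ to $L$.

\emph{Step 2. A second moment identity.} Let $K\in\cC$ be symmetric, fix $a\in\Z$, and put
\[
D_k=\hat K(a-k,a+k+1)-\hat K(a-k-1,a+k),\qquad k\ge0 .
\]
For $k\geq 1$, subtracting \eqref{left} from \eqref{right} at $(i,j)=(a-k,a+k)$ gives
\[
D_k=-D_{k-1}+(\nu_{a-k}-\nu_{a+k})\,\hat L(a-k,a+k).
\]
By Step 1, both $D_{k-1}$ and $\hat L(a-k,a+k)$ are functions of $(\nu_l)_{|l-a|<k}$. The factor $\nu_{a-k}-\nu_{a+k}$ is independent of these variables. It has mean zero, because $a-k$ and $a+k$ have the same parity. Therefore
\begin{equation}\label{identity}
\E D_k^2=\E D_{k-1}^2+\E\big[(\nu_{a-k}-\nu_{a+k})^2\big]\;\E\big[\hat L(a-k,a+k)^2\big].
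\end{equation}

\emph{Step 3. Conclusion.} The sequence $\E D_k^2$ is nonnegative and nondecreasing, and it tends to zero by \eqref{decay}. So it vanishes, and the last term of \eqref{identity} is zero for all $a\in\Z$ and $k\ge1$. Take $a=k+1$. Since $\E(\nu_1-\nu_{2k+1})^2=2\Var(m_1)>0$, we get $\hat L(1,2k+1)=0$ for all $k\ge1$. By \eqref{right},
\[
\hat K(1,2)=\hat K(1,4)=\hat K(1,6)=\cdots,
\]
and \eqref{decay} forces $\hat K(1,2)=0$. We saw in Step 1 that $\hat K(i,i+1)$ does not depend on $i$.
\end{proof}

\subsection{Freezing of the thermal energy}

\begin{lemma}\label{frozen}
Almost surely, for every $f\in C^0([0,1])$, we have $\sup_{t\in[0,T]}\hs{[f(X),U_t]}\to0$.
\end{lemma}

\begin{proof}
\emph{Step 1. The current is nearly a time derivative.} We have $[A_n,nX]=V_n$, where $V\in\fH$ is the symmetric matrix whose only nonzero entries are
\[
V_{2x,2x+1}=V_{2x+1,2x}=m_{x+1}^{-1/2}.
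\]
Up to sign, $\frac12u\cdot V_nu$ is the total energy current. For $K\in\cC$, Lemma \ref{key} gives $(V,K)=\frac12(V,K+K^\top)=0$. Since $\cC=\ker\cL^*$, the matrix $V$ lies in the closure of the range of $\cL$.

Every $K\in\fH$ is the limit, as $\ell\to\infty$, of its truncations $K_{ij}\mathbf 1\{|i-j|\le\ell,\ |K_{ij}|\le\ell\}$, and $\cL$ is bounded. So for each $\varepsilon>0$ we can write
\[
V=[A,W]+R,\qquad (R,R)\le\varepsilon^2,
\]
where $W\in\fH$ has a deterministic finite band width and uniformly bounded entries. The same is then true of $R$.

\emph{Step 2. The case $f(y)=y$.} Let $Y=X-\frac1nW_n$, so that $n[A_n,Y]=V_n-[A_n,W_n]$. This matrix agrees with $R_n$ outside the first and last rows and columns. The two thus differ in a bounded number of bounded entries. By Birkhoff's theorem, almost surely,
\[
\limsup_{n\to\infty}\hs{n[A_n,Y]}^2\le\lim_{n\to\infty}\frac1n\sum_{i=1}^{2n}\sum_{j\in\Z}R_{ij}^2=(R,R)\le\varepsilon^2 .
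\]
Since $\frac d{dt}U_t^\top YU_t=-U_t^\top\,n[A_n,Y]\,U_t$ and $U_t$ is orthogonal,
\[
\hs{[Y,U_t]}=\hs{U_t^\top YU_t-Y}\le t\,\hs{n[A_n,Y]} .
\]
Also $\hs{X-Y}=O(1/n)$. Hence $\limsup_n\sup_{t\in[0,T]}\hs{[X,U_t]}\le T\varepsilon$ almost surely. Now let $\varepsilon\to0$ along a sequence.

\emph{Step 3. General $f$.} As $\|X\|\le1$, the Leibniz rule gives $\hs{[X^k,U_t]}\le k\hs{[X,U_t]}$. This proves the lemma for polynomials. The general case follows from the Weierstrass theorem and the bound $\hs{[g(X),U_t]}\le2\sqrt2\,\sup|g|$.
\end{proof}

\subsection{Decomposition and end of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement on $\ff^\mu_\beta$ is in Lemma \ref{initial}, and \eqref{rconv} and \eqref{pconv} are in Corollary \ref{mech}. For \eqref{econv} we split the energy:
\[
\av{e_x(nt)}=\frac{\av{p_x(nt)}^2}{2m_x}+\frac{\av{r_x(nt)}^2}2+\av{\tilde e_x(nt)}.
\]
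The first two terms are handled by \eqref{mechconv}. By \eqref{linear}, the symmetrized covariance of $u(nt)$ is $U_t\Gamma U_t^\top$. So the third term contributes
\[
\Theta_n(t):=\frac1n\sum_{x=1}^nf(\tfrac xn)\av{\tilde e_x(nt)}=\frac1{2n}\Tr\big(U_t^\top f(X)U_t\,\Gamma\big).
\]
By the Cauchy--Schwarz inequality and Lemmas \ref{gibbs} and \ref{frozen}, almost surely,
\[
\sup_{t\in[0,T]}|\Theta_n(t)-\Theta_n(0)|\le\frac12\,\hs{\Gamma}\sup_{t\in[0,T]}\hs{[f(X),U_t]}\to0 .
\]
By Lemma \ref{initial}, $\Theta_n(0)\to\int_0^1f\,\ff^\mu_\beta\,dy$ almost surely. Adding this limit to \eqref{mechconv} and comparing with the formula for $\ee$ in \eqref{solution} proves \eqref{econv}.
\end{proof}

\begin{remark}
For the classical locally Gibbs measure one has $\av{u}=w(0)$ and $\Gamma=B^{-1}$. Sections \ref{wave} and \ref{evolution} then prove the theorem of \cite{BHO}, with $1/\beta$ in place of $\ff^\mu_\beta$. For equal masses Lemma \ref{key} fails, since the matrix $K_{ij}=\mathbf 1\{|i-j|=1\}$ commutes with $A$. In that case the thermal energy does move \cite[Section 1.1]{BHO}.
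\end{remark}

\end{document}
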